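\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Null}{Null}

\begin{document}

\title{Optimal Locally Repairable Linear Codes with Prescribed Repair Groups Require Large Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal locally repairable codes were first constructed over very large fields, such as those of size $\binom{n}{k-1}$. For disjoint repair groups, size about $n$ was later shown to suffice. This paper proves that no such reduction is possible for general repair groups. Suppose the groups are prescribed by $t$ partitions of the $n$ coordinates. In a range of parameters that allows the locality $r$ to be a large constant or a small power of $n$, almost every choice of partitions admits an optimal $(r,\delta)_a$ linear code, but only over fields larger than $n^{(1-\epsilon)t}$. When $t$ is proportional to $r$, the smallest field has size $\binom{n}{k-1}^{\Theta(1)}$. Lower bounds of the form $n^{\Omega(r)}$ persist at rates close to one. We also show that the small-field conclusion of the GM-MDS theorem has no analogue for parity-check matrices. For almost every parity-check support pattern of rate above $1/2$, the best distance is within a constant of the Singleton bound, yet every code over a field of size at most $\exp(n^{1/500})$ misses that bound by more than $n^{1/500}$. The proofs rest on a bound for the number of codes with small Singleton defect.
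\end{abstract}

\section{Introduction}

A distributed storage system protects a file by encoding $k$ fragments into $n$ fragments and placing them on different nodes. A maximum distance separable (MDS) code tolerates as many failures as this redundancy allows. However, it must read $k$ nodes to rebuild a single one, and such repairs are routine in a large system.

Locally repairable codes reduce this cost \cite{GHSY,PKLK}. In an $(r,\delta)_a$ code, every symbol belongs to a \emph{repair group} of at most $r+\delta-1$ symbols, and any $\delta-1$ erasures in a group can be corrected inside that group. The minimum distance of such a code satisfies \cite{PKLK}
\begin{equation}\label{eq:bound}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1),
\end{equation}
and the code is \emph{optimal} if equality holds.

The designer does not always choose the groups. Racks, links and placement policies may decide which nodes must be able to repair one another, and a node may belong to several groups. Over a large enough field, generic coefficients give the best distance that the groups allow. The question studied here is whether a small field always does as well. We prove that for almost all systems of groups it does not.

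\subsection{Related Work}

Song, Dau, Yuen and Li \cite{SDYL} constructed optimal $(r,\delta)_a$ codes with a given system of groups, either disjoint or overlapping in certain ways, over every field of size $q\ge\binom n{k-1}$. They also raised the problem of working over smaller fields. For disjoint groups of equal size, Tamo and Barg \cite{TB} attained \eqref{eq:bound} with $q$ close to $n$. Berman, Shany and Tamo \cite{BST} did so with $q=O(n)$ when the groups are the rows and columns of a square array of prime-power side and $k\le 2r-1$.

For support constraints on the \emph{generator} matrix, small fields always suffice. By the GM-MDS theorem, conjectured by Dau, Song and Yuen \cite{DSY} and proved by Lovett \cite{Lovett} and by Yildiz and Hassibi \cite{YH}, the best distance is attained by a Reed--Solomon subcode whenever $q\ge 2n$. Repair groups instead constrain the \emph{parity-check} matrix. The closest work to ours is that of Han, Yildiz and Hassibi \cite{HYH}. They determined the best distance for any parity-check support pattern and attained it over exponentially large fields. They also found a pattern of length $36$ for which no Reed--Solomon subcode attains it. This rules out one family of codes, but leaves open whether other codes over small fields always succeed.

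Superpolynomial lower bounds on the field size are known for maximally recoverable codes \cite{GHKSWY,KLR,GGY}. These must correct every erasure pattern that their groups permit, which is much more than having the best minimum distance. We know of no earlier superpolynomial bound for minimum distance alone.

Our method is to count codes. Arcs, which correspond to MDS codes, have been counted in fixed dimension by the container method \cite{RW,CLNZ,Nenadov,CNYZ}. We need a positive Singleton defect and a growing dimension, and we give a self-contained proof. It borrows the random hyperplane argument of Gopi, Guruswami and Yekhanin \cite{GGY}, the second moment method for spread measures (see \cite{MNSZ}), and the reduction of correlation by conditioning (see \cite{RT}).

\subsection{Main Results}

Fix $\delta\ge2$ and $h=\lceil k/r\rceil\ge2$. Let the groups be the blocks of $t$ random partitions of the coordinates into sets of size $r+\delta-1$, where $r\le n^c$ and $1\le t\le cr$ for a small constant $c$. The results are as follows.

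(i) Over a small field there are few codes with small Singleton defect. Up to scaling, each column of a generating matrix has on average little more than $q$ choices, instead of about $q^{k-1}$ (Theorem \ref{thm:count}).

(ii) Let $k\le h(r-2)$. With probability tending to one, an optimal $(r,\delta)_a$ linear code with the prescribed groups exists over every large field (Theorem \ref{thm:exist}), and none exists when
\[
q\le n^{(\theta-\epsilon)t},\qquad\text{where }\theta=\frac{k-r}{(h-1)r}
\]
(Theorem \ref{thm:nonexist}). For $k=h(r-2)$ we have $\theta\ge1-4/r$, so each partition costs almost a factor of $n$. If also $t=\lfloor cr\rfloor$, the smallest field has size
\[
\binom n{k-1}^{\Theta(1)}
\]
(Corollary \ref{cor:tight}). Thus, for general groups, a field size like that of \cite{SDYL} is necessary, up to a constant factor in the exponent.

(iii) At rates arbitrarily close to one, there are systems of groups of size at most $r+1$ whose best distance requires $q\ge n^{\Omega(r)}$ (Theorem \ref{thm:high}).

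(iv) For a uniformly random parity-check support pattern there is a threshold at rate $1/2$. Below it, the GM-MDS theorem gives an MDS code with $q=O(n)$. Above it, even coming close to the best distance requires $q>\exp(n^{1/500})$ (Theorem \ref{thm:mask} and Remark \ref{rem:half}).

These results concern linear codes with prescribed groups. They do not decide the field size needed when only $(n,k,r,\delta)$ is given and the designer chooses the groups, a question raised again in \cite{Khab}.

Section II fixes notation. Section III counts codes with small defect, and Section IV derives the non-existence theorem. Section V constructs optimal codes over large fields and treats high rates. Section VI deals with parity-check support patterns, and Section VII concludes.

\section{Linear Codes with Prescribed Repair Groups}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural unless a base is shown, and all codes are linear. Let $\PP$ be the set of \emph{points}, that is, one-dimensional subspaces, of $\F_q^k$. Let $\Omega$ consist of $\PP$ and the zero subspace. Replacing each column of a generating matrix of an $[n,k]$ code by its span gives a tuple in $\Omega^n$, which we call a tuple of the code.

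For a tuple $z$, let $z_U$ be its subtuple on the index set $U$, let $\langle z\rangle$ be its span, and let $\Rank(z)=\dim\langle z\rangle$. The \emph{nullity} $\Null(z)$ is the length of $z$ minus its rank. A tuple is \emph{independent} if its nullity is zero, and a \emph{circuit} is a minimal dependent tuple. The nullity of a tuple is at least the sum of the nullities of any disjoint subtuples. For a given code we apply these terms to sets of coordinates. The \emph{Singleton defect} of an $[n,k,d]$ code is $n-k+1-d$.

\begin{defn}
Let $s\ge1$ and $K=k+s-1$. A tuple over $\Omega$ is \emph{bad} if some $K$ of its entries lie in a common hyperplane. We denote by $\cA_q(n,k,s)$ the set of tuples in $\Omega^n$ that are not bad.
\end{defn}

\begin{lem}\label{lem:bad}
Let $n\ge K$.
\begin{itemize}
\item[1)] An $[n,k]$ code has defect less than $s$ if and only if its tuples are not bad.
\item[2)] A tuple of length $n$ is bad if and only if it has a subtuple of rank at most $k-1$ and nullity at least $s$.
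\end{itemize}
\end{lem}
\begin{IEEEproof}
The largest number of columns in a hyperplane is $n-d$, which gives 1). For 2), any $K$ entries in a hyperplane have nullity at least $s$. Conversely, take a subtuple as stated. If it has at least $K$ entries, we are done. Otherwise extend it to $K$ entries. The nullity is still at least $s$, so the rank is at most $k-1$.
\end{IEEEproof}

\begin{defn}
Put $N=r+\delta-1$. A set $S\subseteq[n]$ with $\delta\le|S|\le N$ is a \emph{repair set} of $\cC$ if the punctured code $\cC|_S$ has no nonzero word of weight less than $\delta$. Given a family $\cS$ of subsets covering $[n]$, called \emph{groups}, we say that $\cC$ is \emph{$\cS$-local} if every group is a repair set of $\cC$.
\end{defn}

Equivalently, the span of the columns indexed by a repair set is unchanged when any $\delta-1$ of them are deleted. Hence the repair sets of a code are determined by its tuple. Every $\cS$-local code is an $(r,\delta)_a$ code, and its subcodes are $\cS$-local.

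\begin{defn}
Suppose $N\mid n$. The \emph{random system} $\cS(n,N,t)$ consists of the $tn/N$ blocks of $t$ independent, uniformly random, ordered partitions of $[n]$ into sets of size $N$.
\end{defn}

In Sections IV and V the integers $\delta,h\ge2$ and a small constant $c>0$ are fixed, and
\begin{equation}\label{eq:range}
N\mid n,\qquad r\le n^c,\qquad 1\le t\le cr,\qquad (h-1)r<k\le h(r-2).
\end{equation}
Thus $\lceil k/r\rceil=h$ and $r\ge1/c$. In those sections we put
\begin{equation}\label{eq:s}
s=(h-1)(\delta-1)+1,\qquad K=k+s-1\le hN.
\end{equation}
By \eqref{eq:bound}, an $\cS$-local code is optimal exactly when its defect is less than $s$. All asymptotic statements are for $n\to\infty$, uniformly in $r$, $t$ and $k$.

The following variant of the additive constructions in \cite{TB,BST} shows that the parameters \eqref{eq:range} do not by themselves force a large field.

\begin{exam}\label{ex:alg}
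Let $\delta=h=2$, let $p=r+1$ be a prime power, and let $n=q$ be a power of $p$. Index the coordinates by $\F_q$. Choose $t$ distinct subspaces $a\F_p$, $a\ne0$, and let the groups be their cosets. Evaluate the polynomials
\[
A(x)+x^pB(x),\qquad \deg A\le r-1,\quad \deg B\le k-r-1.
\]
They form a space of dimension $k$ and have degree at most $k$, so $d\ge n-k$. On the coset $x_0+a\F_p$ we have $x^p=x_0^p+a^{p-1}(x-x_0)$. There each codeword agrees with a polynomial of degree at most $r-1$, so the coset is a repair set. The code is therefore optimal, with $q=n$.
\end{exam}

\section{The Number of Codes with Small Singleton Defect}

In this section $u\ge2$ and $s,\ell\ge1$ are arbitrary integers with
\begin{equation}\label{eq:usl}
us\ell\le k.
\end{equation}
In particular $K\ge2$ and $u,s,\ell\le K$. Put
\[
\Lambda=K^{30u\ell}q^{u/(u-1)},\qquad L_0=\left\lceil K^{20u}q^{s/\ell}\right\rceil .
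\]
For a probability distribution $\mu$, a \emph{$\mu$-sample} is a tuple whose entries are drawn independently from $\mu$. We write $\mu^U$ for the product measure on tuples indexed by $U$. Two lemmas precede the main theorem.

\begin{lem}\label{lem:spread}
Let $\mu$ be a probability distribution on $\PP$, and let $\nu$ be a measure on $\PP^j$ of total mass $\beta\in(0,1]$. Suppose that the marginals of $\nu$ satisfy $\nu_U\le\kappa^{|U|}\mu^U$ for every nonempty $U\subseteq[j]$. Then, with probability at least $\beta/e$, a $\mu$-sample of length at least $j\lceil j\kappa\rceil$ has a subtuple in the support of $\nu$.
\end{lem}
\begin{IEEEproof}
Let $B=\lceil j\kappa\rceil$, and let $x_{i,b}$, for $i\in[j]$ and $b\in[B]$, be the first $jB$ entries of the sample, listed in blocks of length $B$. Let $w$ be the density of $\nu$ with respect to $\mu^{[j]}$, and put
\[
Z=B^{-j}\sum_{b\in[B]^j}w(x_{1,b_1},\dots,x_{j,b_j}).
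\]
Then $\E Z=\beta$. If $b$ and $b'$ agree exactly on $U$, the product of their two terms has expectation
\[
\sum_z\frac{\nu_U(z)^2}{\mu^U(z)}\le\kappa^{|U|}\beta .
\]
For $U=\emptyset$ this reads $\beta^2\le\beta$. Such pairs form a fraction at most $B^{-|U|}$ of all pairs. Hence $\E Z^2\le\beta(1+\kappa/B)^j\le e\beta$, and $\Pr(Z>0)\ge(\E Z)^2/\E Z^2\ge\beta/e$.
\end{IEEEproof}

\begin{lem}\label{lem:sample}
Let $\mu$ be a probability distribution on $\PP$ with $\mu(x)\le1/\Lambda$ for every $x$. Then a $\mu$-sample of length $L_0$ is bad with probability at least $1/2$.
\end{lem}
\begin{IEEEproof}
We first draw $K$ points from a random hyperplane. If they tend to contain no short circuit, Lemma \ref{lem:spread} finds a similar configuration in a sample. Otherwise we show that samples contain many short circuits.

\emph{Step 1: Points in a random hyperplane.}
Let $f$ be a uniformly random linear functional on $\F_q^k$. The events $x\subseteq\ker f$, for $x\in\PP$, have probability $1/q$ and are pairwise independent. So $q\mu(\ker f)$ has mean $1$ and variance at most $q/\Lambda$. Call $f$ \emph{typical} if $f\ne0$ and $q\mu(\ker f)\ge1-1/K$. By Chebyshev's inequality, $f$ fails to be typical with probability at most $q^{-k}+K^2q/\Lambda\le1/2$.

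Now choose $f$ uniformly among the typical functionals. Draw $y=(y_1,\dots,y_K)$ with independent entries from $\mu$ conditioned on $\ker f$. A uniform functional vanishes on a tuple $z$ with probability $q^{-\Rank(z)}$, and $(1-1/K)^{-K}\le4$. Therefore, for every $U\subseteq[K]$ and every $z$,
\begin{equation}\label{eq:density}
\Pr(y_U=z)\le 2q^{-\Rank(z)}\left(\frac{q}{1-1/K}\right)^{|U|}\mu^U(z)\le 8q^{\Null(z)}\mu^U(z).
\end{equation}

\emph{Step 2: Short circuits.}
Put $\tau=(64qK^{\ell+1})^{-1}$. Call an independent tuple $z$ of length between $1$ and $\ell$ \emph{heavy} if
\[
\mu\{x:(z,x)\text{ is a circuit}\}\ge\tau .
\]
This property does not depend on the order of $z$. Fix $j\le\ell$ and a set $U$ of $j+1$ indices. By \eqref{eq:density}, the probability that $y_U$ is a circuit whose first $j$ entries do not form a heavy tuple is at most $8q\tau$. The sum over all $j$ and $U$ is at most $2K^{\ell+1}\cdot8q\tau=1/4$. Consequently one of the following two cases holds.

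\emph{Case 1: With probability at least $1/2$, $y$ has no circuit of length at most $\ell+1$.}

Since $y$ lies in a hyperplane, its nullity is at least $s$, and some prefix has nullity exactly $s$. Hence there is a $j\le K$ such that, with probability at least $1/(2K)$, the tuple $y$ has no circuit of length at most $\ell+1$ and $\Null(y_{[j]})=s$. Let $\nu$ be the distribution of $y_{[j]}$ restricted to this event, without normalization.

A tuple $z$ in the support of $\nu_U$ has nullity zero if $|U|\le\ell$, and nullity at most $s$ in any case. So $\Null(z)\le s|U|/\ell$. By \eqref{eq:density}, Lemma \ref{lem:spread} applies with $\kappa=8q^{s/\ell}$. Every tuple in the support of $\nu$ has rank at most $k-1$ and nullity $s$. By Lemma \ref{lem:bad}, a sample of length $K\lceil K\kappa\rceil\le9K^2q^{s/\ell}$ is bad with probability at least $1/(6K)$.

Take $6K$ independent samples of this length. Their total length is at most $L_0$, and one of them is bad with probability at least $1-1/e$.

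\emph{Case 2: With probability at least $1/4$, $y$ has a heavy subtuple.}

Select a heavy subtuple by a fixed rule whenever there is one. Some length $j\le\ell$ is selected with probability at least $1/(4K)$. Let $\nu$ be the distribution of the selected subtuple restricted to this event. Its entries indexed by $U$ are independent, and there are at most $K^{|U|}$ choices for their positions in $y$. So \eqref{eq:density} gives $\nu_U\le(8K)^{|U|}\mu^U$. By Lemma \ref{lem:spread}, a sample $W$ of length $L_1=8K^3\le K^6$ has a heavy subtuple with probability at least $1/(11K)$.

Say that $W$ \emph{marks} a point $x$ if $(F,x)$ is heavy for some subtuple $F$ of $W$, possibly empty. If $W$ has a heavy subtuple, then one of its entries is marked by the others. Thus a fresh point $x$ drawn from $\mu$ is marked by $W$ with probability at least $1/(11KL_1)\ge K^{-11}$. For independent copies $W_1,\dots,W_u$ of $W$, Jensen's inequality gives
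\begin{equation}\label{eq:marked}
\Pr(x\text{ is marked by each of }W_1,\dots,W_u)\ge K^{-11u}.
\end{equation}

\emph{Claim:} Fix tuples $F_1,\dots,F_u$. Let $Y$ be the set of points $x$ such that each $(F_i,x)$ is heavy and the concatenation $(F_1,\dots,F_u,x)$ is independent. Then $|Y|\le\tau^{-u/(u-1)}$.

To prove the claim, assume $Y\ne\emptyset$. For $x\in Y$, the points of $\langle F_i,x\rangle$ outside $\langle F_i\rangle$ have measure at least $\tau$. Distinct subspaces $\langle F_i,x\rangle$ give disjoint sets of such points. Hence, for each $i$, at most $1/\tau$ of these subspaces occur.

Write $\F_q^k=V_0\oplus\langle F_1\rangle\oplus\dots\oplus\langle F_u\rangle$. Each $x\in Y$ is spanned by a unique vector $(x_0,x_1,\dots,x_u)$ such that the first nonzero coordinate of $x_0$, in a fixed basis of $V_0$, equals $1$. Let $\pi_i$ be the projection that deletes $x_i$, for $i\in[u]$. The subspace $\langle F_i,x\rangle$ determines $\pi_i(x)$, so $|\pi_i(Y)|\le1/\tau$. Every component is retained by at least $u-1$ of the projections. Shearer's inequality \cite{CGFS} then gives $|Y|^{u-1}\le\prod_i|\pi_i(Y)|\le\tau^{-u}$, which proves the claim.

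Given $W_1,\dots,W_u$, there are at most $L_1^{u\ell}$ ways to choose a subtuple $F_i$ of length less than $\ell$ from each $W_i$. Also $1/\tau\le qK^{8\ell}$. So the union of all the corresponding sets $Y$ has measure at most
\[
\frac{K^{6u\ell}\,(qK^{8\ell})^{u/(u-1)}}{\Lambda}\le K^{-16u\ell}\le\tfrac12K^{-11u}.
\]
If $x$ is marked by every $W_i$ and lies outside this union, then the witnessing concatenation $(F_1,\dots,F_u,x)$ is dependent. By \eqref{eq:marked}, a sample of length $uL_1+1\le K^8$ therefore has a dependent subtuple of length at most $u\ell$, with probability at least $\frac12K^{-11u}$.

Run $s$ rounds, each consisting of $4sK^{11u}$ independent samples of this length. The total length is at most $K^{11u+12}\le L_0$. With probability at least $1-se^{-2s}\ge1/2$, every round yields a dependent subtuple of length at most $u\ell$. The union of these $s$ disjoint subtuples has nullity at least $s$. By \eqref{eq:usl} it has length at most $k$, and hence rank at most $k-1$. The whole sample is then bad, by Lemma \ref{lem:bad}.
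\end{IEEEproof}

We can now count the tuples that are not bad.

\begin{thm}\label{thm:count}
If $u\ge2$ and $us\ell\le k$, then for all $n$ and $q$,
\[
\log|\cA_q(n,k,s)|\le n\left(\frac u{u-1}\log q+35u\ell\log K+\log\log q\right)+K^{50u}q^{2s/\ell}(\log q)^5 .
\]
\end{thm}
\begin{IEEEproof}
Assume that $\cA=\cA_q(n,k,s)$ is nonempty. Put
\[
D=k\log q,\qquad L=\lceil2DL_0\rceil,\qquad M=\lceil4LD^2\rceil .
\]
Note that $D\ge1$ and $D\ge\log|\Omega|$. We shall prove
\begin{equation}\label{eq:entropy}
\log|\cA|\le MLD+n\log(30D\Lambda).
\end{equation}
This is immediate if $n\le ML$, so let $n>ML$.

Let $(X_1,\dots,X_n)$ be uniform on $\cA$. Its distribution is invariant under permutations of the entries. Hence the conditional entropies $\eta_j=\mathsf H(X_{j+1}\mid X_1,\dots,X_j)$ are nonincreasing. They lie in $[0,D]$ and sum to $\log|\cA|$. Choose $j\in\{0,L,\dots,(M-1)L\}$ with $\eta_j-\eta_{j+L}\le D/M$.

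Given $X_1,\dots,X_j$, let $P$ be the conditional distribution of $(X_{j+1},\dots,X_{j+L})$. All its one-entry marginals equal the same distribution $\mu$ on $\Omega$. Since $P$ gives no mass to bad tuples, its relative entropy satisfies
\[
\mathrm{KL}(P\,\|\,\mu^{[L]})\ge-\log\bigl(1-\mu^{[L]}(\text{bad})\bigr)\ge\mu^{[L]}(\text{bad}).
\]
Averaging over $X_1,\dots,X_j$, we obtain
\begin{equation}\label{eq:kl}
\E\,\mu^{[L]}(\text{bad})\le L\eta_j-\sum_{i=0}^{L-1}\eta_{j+i}\le\frac{LD}{M}\le\frac1{4D}.
\end{equation}

Call a point $x\in\PP$ \emph{light} if $\mu(x)\le1/(D\Lambda)$, and let $\lambda$ be the total mass of the light points. Suppose $\lambda\ge1/D$. Then $\mu$ conditioned on the light points satisfies the hypothesis of Lemma \ref{lem:sample}. The number of light entries in a sample of length $L$ is binomial with mean at least $2L_0\ge8$. By Chebyshev's inequality it is at least $L_0$ with probability at least $1/2$. Therefore $\mu^{[L]}(\text{bad})\ge1/4$.

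It now follows from \eqref{eq:kl} that $\Pr(\lambda\ge1/D)\le1/D$, and hence $\E\lambda\le2/D$. At most $D\Lambda+1$ elements of $\Omega$ are not light points. Thus
\[
\eta_j=\E\,\mathsf H(\mu)\le\log2+\log(D\Lambda+1)+D\,\E\lambda\le\log(30D\Lambda).
\]
We use this bound for $\eta_i$ with $i\ge j$, and the bound $D$ for $i<j$. This proves \eqref{eq:entropy}.

Finally, $L\le3DL_0$, $M\le5LD^2$ and $D\le K\log q$. Hence
\[
MLD\le45D^5L_0^2\le K^{50u}q^{2s/\ell}(\log q)^5,\qquad 30D\Lambda\le K^{35u\ell}q^{u/(u-1)}\log q .
\]
Substituting in \eqref{eq:entropy} completes the proof.
\end{IEEEproof}

\section{Non-existence of Optimal $(r,\delta)_a$ Codes over Small Fields}

We return to the setting of \eqref{eq:range} and \eqref{eq:s}. The next lemma shows that a single optimal code can serve only a small fraction of all systems of groups.

\begin{lem}\label{lem:few}
Let $a=\lfloor(hr-k)/(h-1)\rfloor+1$. An $[n,k]$ code with defect less than $s$ has at most $2^Kn^a$ repair sets of size $N$.
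\end{lem}
\begin{IEEEproof}
Note that $a\le r$. Fix an $a$-subset $A$ of $[n]$. Form the union of all repair sets of size $N$ that contain $A$, adding them one at a time.

Suppose that a step adds $j$ new coordinates. Any $\min\{j,\delta-1\}$ of the new columns lie in the span of the other columns of the set being added. So if $j<\delta-1$, the rank does not change. If $j\ge\delta-1$, call the step \emph{large}. A large step raises the nullity by at least $\delta-1$ and the rank by at most $j-\delta+1$. The first step is large and raises the rank by at most $r$. In later steps $j\le N-a$, so the rank rises by at most $r-a$.

As long as at most $h$ large steps have occurred, the rank is therefore at most
\[
r+(h-1)(r-a)=hr-(h-1)a\le k-1 .
\]
After $h$ large steps the nullity would be at least $h(\delta-1)\ge s$, contrary to Lemma \ref{lem:bad}. So there are fewer than $h$ large steps, and the whole union has rank at most $k-1$. It then has fewer than $K$ elements. Hence at most $2^K$ repair sets of size $N$ contain $A$, and there are at most $n^a$ choices for $A$.
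\end{IEEEproof}

\begin{thm}\label{thm:nonexist}
Fix $\delta,h\ge2$ and $0<\epsilon<1$, and let $c>0$ be sufficiently small in terms of these. Assume \eqref{eq:range}, let $\cS=\cS(n,N,t)$, and put
\[
\theta=\frac{k-r}{(h-1)r}.
\]
With probability $1-o(1)$, there is no optimal $\cS$-local $[n,k]$ linear code over any field of size $q\le n^{(\theta-\epsilon)t}$.
\end{thm}
\begin{IEEEproof}
Let $u=1+\lceil4/\epsilon\rceil$, and take $c$ such that $8us^2c\le1$ and $600usc\le\epsilon/4$. Put $Q=n^{(\theta-\epsilon)t}$. Then $Q\le n^t$, and $K\le n^{2c}$ for large $n$.

\emph{Step 1: The number of codes.}
Let $2\le q\le Q$ and $\ell=8st$. Since $us\ell\le8us^2cr\le k$, Theorem \ref{thm:count} applies. We have
\[
\frac u{u-1}\log q\le\left(\theta-\frac{3\epsilon}4\right)t\log n,\qquad 35u\ell\log K\le560usc\,t\log n,
\]
and $\log\log q\le\log(t\log n)=o(t\log n)$. Since $q^{2s/\ell}\le n^{1/4}$, the last term in Theorem \ref{thm:count} is at most $n^{100uc+1/4}(n^c\log n)^5=o(n)$. Thus
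\begin{equation}\label{eq:codes}
\log|\cA_q(n,k,s)|\le\left(\theta-\frac{3\epsilon}4+560usc+o(1)\right)tn\log n .
\end{equation}

\emph{Step 2: The probability that one code is $\cS$-local.}
Fix a code with defect less than $s$. There are $n!/(N!)^{n/N}\ge(n/(eN))^n$ ordered partitions of $[n]$ into sets of size $N$. By Lemma \ref{lem:few}, a random one consists of repair sets with probability at most
\[
(2^Kn^a)^{n/N}\left(\frac{eN}n\right)^n .
\]
Here $K/N\le h$ and $\log N\le c\log n+O(1)$. Moreover,
\[
\frac aN\le\frac{hr-k}{(h-1)r}+\frac1r\le1-\theta+c .
\]
The $t$ partitions are independent, so the code is $\cS$-local with probability at most
\begin{equation}\label{eq:onecode}
\exp\bigl(-(\theta-2c-o(1))\,tn\log n\bigr).
\end{equation}

An optimal code has a tuple in $\cA_q(n,k,s)$, and this tuple determines whether the code is $\cS$-local. Multiply \eqref{eq:onecode} by the number of tuples, bounded in \eqref{eq:codes}, and sum over the at most $n^t$ values of $q$. The probability that an optimal $\cS$-local code exists for some $q\le Q$ is at most $\exp(-(\epsilon/2-o(1))tn\log n)$.
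\end{IEEEproof}

\section{Construction of Optimal Codes over Large Fields}

We now show that the codes excluded by Theorem \ref{thm:nonexist} do exist over larger fields. A \emph{mask} is a list $T_1,\dots,T_{n-k}$ of subsets of $[n]$. An $(n-k)\times n$ matrix \emph{fits} the mask if its $i$th row vanishes outside $T_i$ for every $i$. The first lemma is the standard generic construction; compare \cite[Theorem 1]{HYH}.

\begin{lem}\label{lem:hall}
Let $0\le\sigma<n-k$, and suppose that
\begin{equation}\label{eq:hall}
\Bigl|\bigcup_{i\in I}T_i\Bigr|\ge k+|I|\qquad\text{whenever }|I|>\sigma .
\end{equation}
Specify any $m_0$ square submatrices all of whose positions are allowed by the mask. If $q>\binom n{k+\sigma}+m_0$, then some matrix $H$ over $\F_q$ fits the mask, makes these submatrices invertible, and has a kernel of minimum distance at least $n-k+1-\sigma$.
\end{lem}
\begin{IEEEproof}
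Let $E\subseteq[n]$ with $|E|\le n-k-\sigma$, and let $I=\{i:T_i\cap E=\emptyset\}$. Then $|E|\le n-k-|I|$. This is clear if $|I|\le\sigma$, and follows from \eqref{eq:hall} otherwise. So $E$ meets at least $|E|$ of the sets $T_i$. By Hall's theorem, every set of $n-k-\sigma$ columns can be matched to distinct rows through allowed positions.

Place independent variables in the allowed positions. Each set of $n-k-\sigma$ columns then has a maximal minor that is a nonzero polynomial. Multiply one such minor for each set with the $m_0$ specified determinants. The product is nonzero and has degree less than $q$ in each variable, so it is nonzero at some point over $\F_q$. In the resulting matrix every $n-k-\sigma$ columns are independent.
\end{IEEEproof}

For a subfamily $J$ of $\cS$, let $S_J$ denote the union of its groups.

\begin{lem}\label{lem:expand}
Assume \eqref{eq:range} with $c\le1/(4\delta)$. With probability $1-o(1)$, every subfamily $J$ of $\cS(n,N,t)$ satisfies
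\[
|S_J|\ge\begin{cases}(N-2)|J|&\text{if }|J|\le2th,\\ N|J|/t&\text{in every case.}\end{cases}
\]
\end{lem}
\begin{IEEEproof}
The second bound holds because each coordinate lies in exactly $t$ groups. For the first, fix the labels of $j\le2th$ groups and reveal their $Nj$ elements one at a time. Each is uniform on at least $n-Nj\ge n/2$ coordinates. So it repeats an earlier element with conditional probability at most $2Nj/n$. The probability of at least $2j$ repeats is at most
\[
\binom{Nj}{2j}\left(\frac{2Nj}n\right)^{2j}\le\left(\frac{eN^2j}n\right)^{2j}.
\]
There are at most $n^j$ choices of labels. The failure probability is therefore at most $\sum_{j=1}^{2th}(e^2N^4j^2/n)^j$. This is $o(1)$, since $N^4j^2=O(n^{6c})$ and $c\le1/8$.
\end{IEEEproof}

\begin{thm}\label{thm:exist}
Assume \eqref{eq:range} with $c\le1/(4\delta)$, and let $\cS=\cS(n,N,t)$. With probability $1-o(1)$, an optimal $\cS$-local $[n,k]$ linear code exists over every field of size $q>n^K$.
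\end{thm}
\begin{IEEEproof}
Assume the conclusion of Lemma \ref{lem:expand}. We first check that
\begin{equation}\label{eq:union}
|S_J|-(\delta-1)|J|\ge k\qquad\text{whenever }|J|\ge h .
\end{equation}
If $|J|\le2th$, the left side is at least $(r-2)|J|\ge h(r-2)\ge k$. If $|J|>2th$, it is at least $N|J|/(2t)>hN>k$, because $\delta-1\le N/(2t)$.

Form a mask by listing each group $\delta-1$ times and completing the list with copies of $[n]$. This is possible since $(\delta-1)tn/N\le n/2\le n-k$. Put $\sigma=s-1=(h-1)(\delta-1)$. A set of more than $\sigma$ rows either includes a copy of $[n]$ or involves at least $h$ groups. So \eqref{eq:union} implies \eqref{eq:hall}.

For each group, specify all maximal square submatrices of its $(\delta-1)\times N$ block. There are at most $n^\delta$ of them in all, and $\binom nK+n^\delta\le n^K$. Lemma \ref{lem:hall} gives a matrix whose kernel is $\cS$-local, has dimension at least $k$, and has distance at least $n-k+1-\sigma$. Any $k$-dimensional subcode of this kernel is optimal.
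\end{IEEEproof}

\begin{cor}\label{cor:tight}
Fix $\delta,h\ge2$ and a sufficiently small $c>0$. Let $1/c\le r\le n^c$, $N\mid n$, $k=h(r-2)$ and $t=\lfloor cr\rfloor$. With probability $1-o(1)$, the smallest field over which an optimal $\cS(n,N,t)$-local $[n,k]$ linear code exists has size $\binom n{k-1}^{\Theta(1)}$. The implied constants depend only on $\delta$, $h$ and $c$.
\end{cor}
\begin{IEEEproof}
Here $\theta\ge1-4/r\ge3/4$. Theorem \ref{thm:nonexist} with $\epsilon=1/4$ gives $q>n^{t/2}$, and $t=\Omega(k)$. By Theorem \ref{thm:exist}, a power of two in $(n^K,2n^K]$ suffices, and $K=O(k)$. Finally, $\log\binom n{k-1}=\Theta(k\log n)$ because $k\le hn^c$.
\end{IEEEproof}

The codes above have low rate. We next obtain high rate by adding small disjoint groups. The benchmark is now the best distance allowed by the groups, which is smaller than the right side of \eqref{eq:bound}.

\begin{thm}\label{thm:high}
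Let $\delta=2$ and fix an integer $b\ge1$. There is a $c'>0$ with the following property. Suppose $n$ is large, $1/c'\le r\le n^{c'}$, and $(b+2)(r+1)\mid n$. Then there are a dimension $k\ge\frac b{b+2}n$ and a system $\cS$ of groups of size at most $r+1$ such that the largest minimum distance of an $\cS$-local $[n,k]$ linear code is attained over every sufficiently large field, and over no field of size at most $n^{c'r}$.
\end{thm}
\begin{IEEEproof}
Let $c\le\min\{1/16,\,1/(2b+2)\}$ be small enough for Theorem \ref{thm:nonexist} with $\delta=h=2$ and $\epsilon=1/4$. Take $c'=c/8$, and put
\[
n_0=\frac n{b+2},\qquad k_0=2r-4,\qquad t=\lfloor cr\rfloor .
\]
Choose a system $\cS_0$ on $n_0$ coordinates that satisfies the conclusions of Theorem \ref{thm:nonexist} and Lemma \ref{lem:expand} for dimension $k_0$. Divide the other coordinates into $n_0$ disjoint groups of size $b+1$. Let $\cS$ consist of all these groups, and let $k=k_0+bn_0$.

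Let $\cC$ be an $\cS$-local $[n,k,d]$ code. Each small group has rank at most $b$, so the words vanishing on all small groups form a space of dimension at least $k_0$. Thus there is an $\cS_0$-local $[n_0,k_0]$ code of distance at least $d$. By \eqref{eq:bound}, $d\le n_0-k_0$. Equality makes this shorter code optimal, and so forces $q>n_0^{t/2}\ge n^{c'r}$.

It remains to attain $d=n_0-k_0$ over large fields. Every $J\subseteq\cS_0$ with $|J|\ge2$ satisfies
\begin{equation}\label{eq:pad}
|S_J|-|J|\ge k_0+b(|J|-2).
\end{equation}
Indeed, for $|J|\le4t$ the left side is at least $(r-2)|J|$, and $r-2\ge b$. For $|J|>4t$ it is at least $(N/t-1)|J|\ge(N/(2t)+b)|J|\ge k_0+b|J|$.

Form a mask by listing each group once and completing the list with copies of $[n]$. Let $\sigma=n_0+1$. Suppose that a family $I$ of more than $\sigma$ groups omits exactly $j$ small groups. Then it contains at least $j+2$ groups of $\cS_0$, and \eqref{eq:pad} gives
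\[
|S_I|-|I|\ge b(n_0-j)+k_0+bj=k .
\]
So \eqref{eq:hall} holds. Apply Lemma \ref{lem:hall}, requiring all allowed entries to be nonzero. A $k$-dimensional subcode of the kernel is $\cS$-local and has distance at least $n-k+1-\sigma=n_0-k_0$.
\end{IEEEproof}

\section{Codes with Support-Constrained Parity Checks}

In this section the only requirement is that a parity-check matrix fit a given mask. Allowed entries may be zero, and the matrix need not have full rank. In a \emph{uniformly random mask}, each position is allowed independently with probability $1/2$.

\begin{thm}\label{thm:mask}
Fix $1/2<R<1$, and let $k=\lfloor Rn\rfloor$ and $\sigma_0=\lceil\log_2(8/(1-R))\rceil$. With probability $1-o(1)$, a uniformly random mask $T_1,\dots,T_{n-k}$ has both of the following properties.
\begin{itemize}
\item[1)] For every prime power $q>2^n$, some matrix over $\F_q$ that fits the mask has a kernel of minimum distance at least $n-k+1-\sigma_0$.
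\item[2)] For every prime power $q\le\exp(n^{1/500})$, every matrix over $\F_q$ that fits the mask has a kernel of minimum distance at most $n-k-n^{1/500}$.
\end{itemize}
\end{thm}
\begin{IEEEproof}
Write $m=n-k$.

1) The expected number of columns forbidden in each of $\sigma_0$ given rows is at most $m/8$. By Chernoff's bound, the following hold with probability $1-o(1)$: any $\sigma_0$ rows have at most $m/4$ forbidden columns in common, and each column is forbidden in at most $3m/4$ rows. Then a set $I$ of more than $\sigma_0$ rows has at most $m/4$ common forbidden columns if $|I|\le3m/4$, and none otherwise. In both cases there are at most $m-|I|$. This is \eqref{eq:hall}, so Lemma \ref{lem:hall} applies.

2) Put $c=1/500$, $\sigma=\lceil n^c\rceil$ and $\alpha=(R+1/2)/2$. With probability $1-o(1)$, every $|T_i|$ is at most $\alpha n$. Suppose that this holds, and that a matrix $H$ violates 2). Then $\cC=\ker H$ has distance at least $n-k+1-\sigma$. So its dimension $k'$ lies between $k$ and $k+\sigma$, and its defect is at most $\sigma$. By Lemma \ref{lem:bad}, every set of at most $k-1$ coordinates has nullity at most $\sigma$.

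\emph{Step 1: Many rows of the mask contain long circuits.}
The dual words supported in a set $U$ form a space of dimension $\Null(U)$. This space is spanned by the words whose supports are circuits in $U$. Let $w=\lfloor(k-1)/(\sigma+1)\rfloor$. Call a circuit \emph{short} if its size is at most $w$, and \emph{long} otherwise.

The dual words whose supports are short circuits span a space $V$ of dimension at most $\sigma$. Otherwise, $\sigma+1$ independent words of this kind would give a set of size at most $k-1$ and nullity greater than $\sigma$. Since $H$ has rank at least $m-\sigma$, at least $m-2\sigma\ge m/2$ of its rows lie outside $V$. For each such row, $T_i$ contains a long circuit. Hence
\begin{equation}\label{eq:event}
\text{at least $m/2$ of the sets $T_i$ have size at most $\alpha n$ and contain a long circuit of $\cC$.}
\end{equation}

\emph{Step 2: The event \eqref{eq:event} is unlikely for a fixed code.}
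Fix a code $\cC$ with dimension $k'$ and defect at most $\sigma$. Condition on $|T_i|=j\le\alpha n$. Generate $T_i$ by choosing a uniform $(k-1)$-set $U$, and then a uniform $j$-subset of $U$.

A dual word whose support is a circuit in $U$ is determined, up to a scalar, by $\Null(U)-1$ of its zeros in $U$. So $U$ contains at most $n^\sigma$ circuits. A given long circuit in $U$ lies in $T_i$ with probability at most $(\alpha n/(k-1))^w$. As $\alpha<R$, the set $T_i$ contains a long circuit with probability at most
\[
n^\sigma\left(\frac{\alpha n}{k-1}\right)^w=\exp\bigl(-\Omega(n^{1-c})\bigr).
\]
The rows are independent, and there are at most $2^n$ sets of rows. So \eqref{eq:event} has probability $\exp(-\Omega(n^{2-c}))$.

\emph{Step 3: The number of codes.}
After an information set is chosen, in at most $2^n$ ways, the code $\cC$ is given by a generating matrix $(I_{k'}\mid A)$. Put $b=\lceil n^{4c}\rceil$. Cover the rows of $A$ by $\lceil k'/b\rceil$ fixed blocks of exactly $b$ rows each. For a block $A_0$, the matrix $(I_b\mid A_0)$ generates a shortened code of $\cC$, whose defect is also at most $\sigma$. A matrix with at most $n$ columns is determined by its tuple and at most $n$ scalars. So $A_0$ has at most
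\[
q^n\,|\cA_q(n-k'+b,\,b,\,\sigma+1)|
\]
possible values.

Apply Theorem \ref{thm:count} in dimension $b$ with $u=2$, $s=\sigma+1$ and $\ell=s\sigma$. For large $n$ we have $us\ell=O(n^{3c})\le b$. Also $K=O(n^{4c})$ and $q^{2s/\ell}\le e^2$. The logarithm of the number of values of $A_0$ is therefore
\[
O(n^{1+2c}\log n)+O(n^{405c})=O(n^{1+2c}\log n).
\]
There are $O(n^{1-4c})$ blocks. Summing over $k'$ and over all $q\le\exp(n^c)$, we find at most $\exp(O(n^{2-2c}\log n))$ codes.

Since $n^{2-2c}\log n=o(n^{2-c})$, a union bound with Step 2 shows that, with probability $1-o(1)$, none of these codes satisfies \eqref{eq:event}. This proves 2).
\end{IEEEproof}

\begin{rem}\label{rem:half}
The condition $R>1/2$ is sharp. The proof of 1) gives \eqref{eq:hall} for $|I|>\sigma_0$ at every fixed rate. If $0<R<1/2$, then with probability $1-o(1)$ every $|T_i|$ exceeds $k+\sigma_0$, so \eqref{eq:hall} holds for all nonempty $I$. Under this condition the GM-MDS theorem \cite{Lovett,YH} gives, for every $q\ge2n-k-1$, a generating matrix of an $[n,n-k]$ MDS code that fits the mask. Its kernel is an $[n,k]$ MDS code.
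\end{rem}

\section{Conclusions}

We have shown that the best minimum distance for prescribed repair groups can require a superpolynomial field, and that this is the typical behavior when each symbol lies in many groups. Small-field constructions such as Example \ref{ex:alg} therefore depend on special arrangements of the groups. Table \ref{tab} compares the new bounds with the known small-field cases.

Three questions remain. First, the hard systems are obtained at random, and we have no explicit one. Second, the bounds are not tight when $t$ is much smaller than $r$, and the exponent $1/500$ has not been optimized. In particular, we do not know whether random masks require $q=2^{\Omega(n)}$. Third, the counting argument does not cover nonlinear codes or vector codes.

\begin{table}[htbp]
\centering
\caption{Field size for optimal distance (within a constant of the Singleton bound in the last row)}\label{tab}
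\begin{tabular}{|l|c|c|l|}
\hline
Constraints & Sufficient & Necessary & Source\\
\hline
Disjoint groups of equal size & about $n$ & & \cite{TB}\\
Any generator mask & $2n$ & & \cite{Lovett,YH}\\
Random parity-check mask, $R<1/2$ & $2n$ & & Remark \ref{rem:half}\\
$t$ random partitions, $k=h(r-2)$ & $n^{O(k)}$ & $n^{(1-\epsilon)t}$ & Theorems \ref{thm:nonexist} and \ref{thm:exist}\\
The same, with $t=\lfloor cr\rfloor$ & $\binom n{k-1}^{O(1)}$ & $\binom n{k-1}^{\Omega(1)}$ & Corollary \ref{cor:tight}\\
Random parity-check mask, $R>1/2$ & $2^n+1$ & $\exp(n^{1/500})$ & Theorem \ref{thm:mask}\\
\hline
\end{tabular}
\end{table}

\end{document}
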